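\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mle}{\hat\beta_n}
\newcommand{\Ln}{\hat L_n}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the finite sample guarantees for the maximum likelihood estimator in the Poisson model under Gaussian design}
\author{Claude}
\date{Autonomous unpublished manuscript}

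\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the three main theorems of Lerasle and Roche on the maximum likelihood estimator (MLE) in well-specified Poisson regression with Gaussian covariates. The risk bounds come from integrating the square root of the likelihood ratio over a shell around the true parameter $\beta_*$. No concentration inequality for the gradient or the Hessian is needed. The proof also gives more. With $B=\max(2,\norm{\beta_*})$, the excess risk is of order at most $(d+z)/n$ with probability $1-e^{-z}$ as soon as $n\gtrsim e^{B^2/2}(d+z)$, and the same rate holds up to a function of $B$ as soon as $n\gtrsim d+z$. Both conditions are linear in the dimension $d$, which answers a question of these authors.
\end{abstract}

\section{Introduction and problem formulation}

A standard way to analyze the MLE in a generalized linear model is to bound the empirical gradient from above and the empirical Hessian from below. In Poisson regression with Gaussian covariates, both are averages with log-normal weights and have no exponential moments. Lerasle and Roche \cite{LR} recently carried out this program nonetheless, through a long argument. The square root of the likelihood ratio is much better behaved: its expectation is explicit and at most one, whatever the signal strength. We show that this quantity, combined with convexity, is enough to localize the MLE.

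\subsection{Problem setting and main questions}

We observe independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of a pair $(X,Y)$, where $X\sim\cN(0,I_d)$ and, given $X$, the count $Y$ is Poisson with mean $e^{\dotp{\beta_*}{X}}$. The empirical and population risks are
\[
\Ln(\beta)=\frac1n\sum_{i=1}^n\big[e^{\dotp{\beta}{X_i}}-Y_i\dotp{\beta}{X_i}\big],
\qquad L(\beta)=\E\big[\Ln(\beta)\big].
\]
We say that the MLE \emph{exists} when $\Ln$ has a unique minimizer, denoted by $\mle$. As in \cite{LR}, a whole line of minimizers counts as non-existence. The signal strength is $B=\max(2,\norm{\beta_*})$. There are three questions.
\begin{enumerate}
\item How many observations guarantee existence?
\item How many guarantee an excess risk $L(\mle)-L(\beta_*)$ of order $d/n$?
\item How accurate is the MLE between these two thresholds?
\end{enumerate}

\subsection{Existing results}

\subsubsection{Classical asymptotics}

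For fixed $d$ and $\beta_*$, the variable $2n(L(\mle)-L(\beta_*))$ converges in law to $\chi^2(d)$; see \cite{vdV}. The benchmark at confidence level $1-e^{-z}$ is therefore $(d+z)/n$.

\subsubsection{Non-asymptotic setting}\label{sec:existing}

Finite sample theories based on local quadratic expansions were developed in \cite{Spokoiny,OB}, and sharp bounds for logistic regression in \cite{CLM}. For the Poisson model, Theorems 2.1--2.3 of \cite{LR} state the following, for $z>0$, $\eps\in(0,1)$ and universal constants $C$.
\begin{itemize}
\item[(LR1)] The MLE does not exist if $n<d$. It exists with probability at least $1-6e^{-z}$ if $n\ge C(d\vee z)$.
\item[(LR2)] With probability at least $1-6e^{-z}$, one has $L(\mle)-L(\beta_*)\le C(d+z)/n$, provided that
\begin{equation}\label{eq:LRcond}
n\ge C\exp\Big(\frac{B^2}{2}(1+\eps^{-1})\Big)\big((d+z)e^{4B\sqrt z}\big)^{1+\eps}.
\end{equation}
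\item[(LR3)] Let $\delta=2\eps/(2+\eps)$. If $n\ge K_\eps d^{1+\eps}e^{8z}$, where $K_\eps$ depends only on $\eps$, then with probability at least $1-7e^{-z}$,
\[
\norm{\mle-\beta_*}\le Ce^{B^2/(2\delta)}\sqrt{\frac{d+z}{n}},\qquad
L(\mle)-L(\beta_*)\le f(B,\delta)\frac{d+z}{n}.
\]
Here $f(B,\delta)=4\kappa^4e^{2B^2/\delta}\exp(2\kappa^2e^{B^2/\delta})$, with $\kappa\ge1$ a numerical constant.
\end{itemize}
The proof of (LR1) uses the approximate kinematic formula of \cite{ALMT}. Those of (LR2) and (LR3) use Vapnik--Chervonenkis bounds, Talagrand's inequality, truncation, and two PAC-Bayes inequalities established for the purpose. We know of no other proof of these results. Whether the factor $d^{\eps}$ can be removed is left open in \cite[Section 2]{LR}.

The ingredients of our argument have precedents. Controlling likelihood ratios through the Hellinger affinity goes back to Le Cam \cite{LeCam} and Ibragimov and Has'minskii \cite{IH}; integrated versions were developed by Zhang \cite{Zhang}. Kakade and Ng \cite{KN} bound integrated likelihoods of generalized linear models from below by a Gaussian perturbation. Contracting a convex set towards a good parameter and comparing volumes is a device from online learning \cite{BK,HAK}, applied to likelihood-based confidence sets in \cite{LYJ}; see also \cite{KKMM}. The rank-one expansion of a determinant is familiar from linear bandits \cite{APS}. What we add is their combination in Lemma~\ref{lem:loc}, where the determinant and the affinity are averaged together, one observation at a time.

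\subsection{Aim of the paper and outline}

Our aim is to prove (LR1)--(LR3), in a stronger form, by elementary means. We use no result of \cite{LR}. Section~\ref{sec:main} states the theorems. Section~\ref{sec:scheme} proves the localization lemma and states the Gaussian estimates that go with it. Section~\ref{sec:discussion} discusses the assumptions. Appendix~\ref{app:lemmas} proves the Gaussian estimates, and Appendix~\ref{app:theorems} the theorems.

\subsection{Notations}

We write $\norm{\cdot}$ for the Euclidean norm, $\norm{h}_M^2=h^\top Mh$ for a matrix $M\succ0$, and $\vol$ for Lebesgue measure. The symbols $\wedge$ and $\vee$ denote minimum and maximum. Set
\[
b=\norm{\beta_*},\qquad \lambda=e^{\dotp{\beta_*}{X}},\qquad \lambda_i=e^{\dotp{\beta_*}{X_i}}.
\]
Completing the square in the Gaussian density gives, for any $\psi$ for which either side is defined,
\begin{equation}\label{eq:tilt}
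\E[\lambda\,\psi(X)]=e^{b^2/2}\,\E[\psi(X+\beta_*)].
\end{equation}
In particular, the Fisher information is
\[
H=\E[\lambda XX^\top]=e^{b^2/2}(I_d+\beta_*\beta_*^\top)\succeq I_d .
\]

\section{Main results}\label{sec:main}

In the three theorems, $\beta_*\in\R^d$ and $z>0$ are arbitrary. The constants are not optimized.

\begin{theorem}[Existence]\label{th:exist}
If $n<d$, the MLE does not exist. If $n\ge13(d\vee z)$, it exists with probability at least $1-e^{-z}$.
\end{theorem}

This contains (LR1). The next statement is the main one.

\begin{theorem}[Large sample size regime]\label{th:large}
Let $C_1=4.5\times10^5$. If
\begin{equation}\label{eq:cond}
n\ge C_1e^{B^2/2}(d+z),
\end{equation}
then with probability at least $1-e^{-z}$ the MLE exists and satisfies
\[
\norm{\mle-\beta_*}_H^2\le C_1\frac{d+z}{n},\qquad L(\mle)-L(\beta_*)\le2C_1\frac{d+z}{n}.
\]
\end{theorem}

Since $d+z\ge1$, condition \eqref{eq:LRcond} with $C=C_1$ implies \eqref{eq:cond} for every $\eps$. Thus Theorem~\ref{th:large} contains (LR2). It removes the factors $(d+z)^\eps$ and $e^{4(1+\eps)B\sqrt z}$, and it lowers the exponent $B^2(1+\eps^{-1})/2>B^2$ to $B^2/2$.

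\begin{theorem}[Intermediate regime]\label{th:inter}
Let $C_2=3\times10^4$. If $n\ge C_2(d+z)$, then with probability at least $1-e^{-z}$ the MLE exists and satisfies
\[
\norm{\mle-\beta_*}\le 2100\,e^{B^2/4}\sqrt{\frac{d+z}{n}},\qquad
L(\mle)-L(\beta_*)\le10^8e^{B^2+3B}\,\frac{d+z}{n}.
\]
\end{theorem}

This contains (LR3), with $K_\eps=C_2$. Indeed $d+z\le d^{1+\eps}e^{8z}$. Moreover $1/\delta>3/2$ and $B\ge2$, so that $e^{B^2/4}\le e^{B^2/(2\delta)}$ and $10^8e^{B^2+3B}\le f(B,\delta)$.

\section{Proof scheme and main lemmas}\label{sec:scheme}

Theorem~\ref{th:exist} follows by counting the nonzero responses. For the risk bounds, Lemma~\ref{lem:loc} reduces the problem to an expectation involving one covariate vector and one fixed parameter. Lemma~\ref{lem:aff} handles this expectation for Theorem~\ref{th:large}, and Lemma~\ref{lem:far} for Theorem~\ref{th:inter}. Lemma~\ref{lem:risk} converts distances into excess risks.

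\subsection{Convex localization}

The negative log-likelihood ratio
\[
F(h)=n\big(\Ln(\beta_*+h)-\Ln(\beta_*)\big)=\sum_{i=1}^n\big[\lambda_i(e^{\dotp{h}{X_i}}-1)-Y_i\dotp{h}{X_i}\big]
\]
is convex, and $F(0)=0$. Since $\E[e^{sY}\mid X]=\exp(\lambda(e^s-1))$,
\begin{equation}\label{eq:affinity}
\E\big[e^{-F(h)/2}\,\big|\,X_1,\dots,X_n\big]=\prod_{i=1}^na_h(X_i),
\quad\text{where}\quad
a_h(X)=\exp\Big(-\frac\lambda2\big(e^{\dotp hX/2}-1\big)^2\Big)\le1 .
\end{equation}
This $a_h(X)$ is the Hellinger affinity between the laws of $Y$ given $X$ under $\beta_*$ and $\beta_*+h$.

The idea is as follows. If one distant point has $F\le0$, then convexity produces a set of distant points, of large volume, on which $F$ is small. The integral of $e^{-F/2}$ over distant points is then large, and \eqref{eq:affinity} makes this unlikely.

\begin{lemma}\label{lem:loc}
Let $M\succ0$ be a deterministic matrix, let $r\ge\sqrt{2d}$, and put
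\[
\Delta(X)=\sqrt{1+(1+\lambda)\norm{X}_{M^{-1}}^2}\,.
\]
The MLE exists and satisfies $\norm{\mle-\beta_*}_M\le3r$, except on an event of probability at most
\[
\Big(\frac{44\,r}{\sqrt d}\Big)^{d}\sup_{\norm h_M\ge r}\big(\E[\Delta(X)a_h(X)]\big)^n .
\]
\end{lemma}

\begin{proof}
Let $\cE$ be the event that $F(h_0)\le0$ for some $h_0$ with $\norm{h_0}_M=3r$. Outside $\cE$, convexity gives $F(h)>0$ whenever $\norm h_M\ge3r$, so $F$ attains its minimum in the ball $\norm{h}_M<3r$. The $X_i$ then span $\R^d$, since otherwise $F$ would vanish on a line. Hence $F$ is strictly convex and the minimizer is unique. It remains to bound $\P(\cE)$.

\medskip\noindent\textbf{First step: a large set on which $F$ is small.}
Fix the data, and let
\[
G=\{h:\norm h_M^2\le2d,\ F(h)\le2d\},\qquad V=M+\sum_{i=1}^n(1+\lambda_i)X_iX_i^\top .
\]
Draw $\omega\sim\cN(0,V^{-1})$. The variance $s_i=X_i^\top V^{-1}X_i$ of $\dotp\omega{X_i}$ is at most $1$, because $V\succeq X_iX_i^\top$. Therefore $e^{s_i/2}-1\le s_i$, and
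\[
\E_\omega\Big[\norm\omega_M^2+\frac{F(\omega)+F(-\omega)}2\Big]
=\tr(MV^{-1})+\sum_{i=1}^n\lambda_i(e^{s_i/2}-1)\le\tr(VV^{-1})=d .
\]
Both terms in the bracket are nonnegative, the second by convexity. By Markov's inequality, their sum is at most $2d$ with probability at least $1/2$, and in that case $\omega$ or $-\omega$ lies in $G$. By symmetry, $\P_\omega(\omega\in G)\ge1/4$.

The density of $\omega$ is at most $(2\pi)^{-d/2}\sqrt{\det V}$. For $W\succeq M$ and $v\in\R^d$,
\[
\det(W+vv^\top)=(1+\norm v_{W^{-1}}^2)\det W\le(1+\norm v_{M^{-1}}^2)\det W .
\]
Applying this $n$ times gives $\det V\le\det M\prod_i\Delta(X_i)^2$. Consequently,
\begin{equation}\label{eq:volume}
\frac14\le(2\pi)^{-d/2}\sqrt{\det M}\,\vol(G)\prod_{i=1}^n\Delta(X_i).
\end{equation}

\medskip\noindent\textbf{Second step: taking midpoints.}
Let $A=\{h:r\le\norm h_M\le2r\}$. On $\cE$, the set $(h_0+G)/2$ is contained in $A$, since $\sqrt{2d}\le r$. It has volume $2^{-d}\vol(G)$, and $F\le d$ on it by convexity. Thus $\vol(G)\le2^de^{d/2}\int_Ae^{-F(h)/2}\,dh$ on $\cE$. With \eqref{eq:volume}, we obtain for every realization of the data
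\[
\one_{\cE}\le4\Big(\frac{2e}\pi\Big)^{d/2}\sqrt{\det M}\int_Ae^{-F(h)/2}\prod_{i=1}^n\Delta(X_i)\,dh .
\]

\medskip\noindent\textbf{Final step: taking expectations.}
By \eqref{eq:affinity} and independence, the integrand has expectation $(\E[\Delta(X)a_h(X)])^n$. The Euclidean unit ball has volume at most $\int e^{d(1-\norm x^2)/2}dx=(2\pi e/d)^{d/2}$, so $\sqrt{\det M}\,\vol(A)\le(2r)^d(2\pi e/d)^{d/2}$. Tonelli's theorem yields
\[
\P(\cE)\le4\Big(\frac{4er}{\sqrt d}\Big)^d\sup_{h\in A}\big(\E[\Delta(X)a_h(X)]\big)^n,
\]
and $4(4e)^d\le44^d$.
\end{proof}

The empirical Hessian appears only inside $\det V$, which is bounded by a product of independent factors. For $M=nH$, each factor has mean $1+O(d/n)$. This is why the heavy tails of $\lambda$ do no harm.

\subsection{Upper bounds on the Hellinger affinity}

\subsubsection{Large sample size regime}

Near $\beta_*$, the affinity decreases at the rate given by the Fisher information.

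\begin{lemma}\label{lem:aff}
For every $h\in\R^d$,
\[
\E[a_h(X)]\le1-\frac1{4000}\big(\norm h_H^2\wedge e^{-B^2/2}\big).
\]
\end{lemma}

The proof keeps only those covariates whose coordinate along $\beta_*$ lies in $[B-1,B]$. This region also provides the curvature in \cite{LR}. Here we need only an expectation at a fixed $h$.

\subsubsection{Intermediate sample size regime}

For smaller $n$ we take $M$ proportional to $I_d$. The factor $\Delta(X)$ then grows like $\sqrt\lambda$. The next lemma shows that $a_h(X)$ compensates for this growth, uniformly in $\beta_*$.

\begin{lemma}\label{lem:far}
If $\norm h\ge1$, then
\[
\E[a_h(X)]\le1-\frac1{800},\qquad
\E\big[(1+\sqrt\lambda)\norm X\,a_h(X)\big]\le50\sqrt d .
\]
\end{lemma}

\subsection{Upper bounds on the excess risk}

\begin{lemma}\label{lem:risk}
The excess risk $L(\beta_*+h)-L(\beta_*)$ is at most $2\norm h_H^2$ if $\norm h_H\le1$, and at most $2e^{(B+3)^2/2}$ if $\norm h\le3$.
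\end{lemma}

\section{Discussion of the paper's assumptions}\label{sec:discussion}

\subsection{The design assumption}

Lemma~\ref{lem:loc} and its proof are valid for any distribution of the covariates. Gaussianity enters the risk bounds only through the formula for $H$ and Lemmas~\ref{lem:aff}--\ref{lem:risk}, all of which concern a single observation. A design $\cN(0,\Sigma)$ with $\Sigma\succ0$ reduces to the isotropic one on replacing $X$ by $\Sigma^{-1/2}X$ and $\beta$ by $\Sigma^{1/2}\beta$.

The factor $e^{B^2/2}$ in \eqref{eq:cond} comes from the range in which the bound of Lemma~\ref{lem:aff} is quadratic. The larger scale $e^{B^2}$ arises in \cite{LR} from bounding the empirical Hessian from above, and Theorem~\ref{th:large} shows that the risk bound does not require it. We do not prove a matching lower bound on the sample size.

\subsection{The well-specification assumption}

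In the risk bounds, the law of $Y$ given $X$ is used through its mean, in Lemma~\ref{lem:risk}, and through its Laplace transform, in \eqref{eq:affinity}. Only the inequality ``$\le$'' in \eqref{eq:affinity} is needed. The proofs of Theorems~\ref{th:large} and~\ref{th:inter} therefore apply whenever $\E[Y\mid X]=\lambda$ and $\E[e^{sY}\mid X]\le\exp(\lambda(e^s-1))$ for all real $s$. We do not treat the overdispersed extensions sketched in \cite[Section 4.2]{LR}.

\appendix

\section{Proof of the main lemmas}\label{app:lemmas}

\subsection{Proof of the upper bounds on the Hellinger affinity}

\subsubsection{Large sample size regime}

\begin{proof}[Proof of Lemma~\ref{lem:aff}]
Let $t=\dotp hX$. We have $|e^{t/2}-1|\ge1-e^{-|t|/2}\ge(1-e^{-1/2})(|t|\wedge1)$ and $(1-e^{-1/2})^2\ge2/13$. Hence
\begin{equation}\label{eq:pointwise}
a_h(X)\le\exp\big(-\lambda(t^2\wedge1)/13\big).
\end{equation}
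When $\lambda\ge1$, we have $\lambda(t^2\wedge1)\ge(\lambda t^2)\wedge1$. As $1-e^{-y/13}\ge y/14$ for $y\in[0,1]$, it follows that $1-a_h(X)\ge((\lambda t^2)\wedge1)/14$ in this case.

Write $\lambda=e^{bg}$ and $t=\alpha g+\gamma g'$, where $g,g'$ are independent standard normal variables and the sign of $g'$ is chosen so that $\alpha\gamma\ge0$. Then
\[
\norm h^2=\alpha^2+\gamma^2,\qquad \norm h_H^2=e^{b^2/2}\big((1+b^2)\alpha^2+\gamma^2\big).
\]
If $g\ge0$ and $g'\ge1$, then $\lambda\ge1$ and $t^2\ge\alpha^2g^2+\gamma^2$. Put $p=\P(1\le g\le2)>2/15$. Since $\P(g'\ge1)\ge p$,
\begin{equation}\label{eq:onedim}
1-\E[a_h(X)]\ge\frac p{14}\,\E\Big[\big(\lambda(\alpha^2g^2+\gamma^2)\wedge1\big)\one_{\{g\ge0\}}\Big].
\end{equation}
For $g\in[B-1,B]$, we have $g^2\ge(1+b^2)/5$, because $B\ge2\vee b$, and $\lambda\le e^{bB}\le e^{(b^2+B^2)/2}$. On this interval, therefore,
\[
\lambda(\alpha^2g^2+\gamma^2)\wedge1\ge\frac{\lambda e^{-b^2/2}}5\big(\norm h_H^2\wedge e^{-B^2/2}\big).
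\]
By \eqref{eq:tilt},
\[
\E\big[\lambda e^{-b^2/2}\one_{\{B-1\le g\le B\}}\big]=\P(B-b-1\le g\le B-b)\ge p,
\]
since the last interval has length one and lies in $[-1,2]$. The lemma follows from \eqref{eq:onedim} and $p^2/70\ge1/4000$.
\end{proof}

\subsubsection{Intermediate regime}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
For $g\ge1$, we have $\lambda(\alpha^2g^2+\gamma^2)\ge\norm h^2\ge1$. So \eqref{eq:onedim} gives $1-\E[a_h(X)]\ge p^2/14\ge1/800$, which is the first claim.

For the second, write $X=\xi h/\norm h+X'$, where $\xi\sim\cN(0,1)$ is independent of $X'\perp h$. Since $|\dotp hX|\ge|\xi|$ and $\sqrt\lambda\,e^{-\lambda/13}\le2$, inequality \eqref{eq:pointwise} gives
\begin{equation}\label{eq:split}
(1+\sqrt\lambda)\,a_h(X)\le3+\sqrt\lambda\,e^{-\lambda\xi^2/13}.
\end{equation}
Given $X'$, we have $\sqrt{\lambda/13}=\nu e^{\theta\xi}$ for some $\nu>0$ and $\theta\in\R$. Whatever their values,
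\[
\int_\R\nu e^{\theta x}\exp\big(-\nu^2e^{2\theta x}x^2\big)\,dx
\le\int_\R e\nu\exp\big(-\nu^2x^2/e^2\big)\,dx+\int_0^\infty e^{-y^2}dy
=\Big(e^2+\frac12\Big)\sqrt\pi\le14 .
\]
Here the first term accounts for $|\theta x|\le1$. On $|\theta x|>1$, which is empty if $\theta=0$, we bounded $x^2$ below by $\theta^{-2}$ and substituted $y=\nu e^{\theta x}/|\theta|$.

The standard normal density $\varphi$ satisfies $\varphi(x)\le0.4$ and $|x|\varphi(x)\le0.4$. As $\norm X\le|\xi|+\norm{X'}$ and $\E\norm{X'}\le\sqrt d$, we get
\[
\E\big[\norm X\sqrt\lambda\,e^{-\lambda\xi^2/13}\big]\le0.4\cdot14\sqrt{13}\,(1+\sqrt d)\le41\sqrt d .
\]
Together with \eqref{eq:split} and $\E\norm X\le\sqrt d$, this proves the second claim.
\end{proof}

\subsection{Proof of the upper bounds on the excess risk}

\begin{proof}[Proof of Lemma~\ref{lem:risk}]
Let $m=\dotp{\beta_*}h$ and $x=m+\norm h^2/2$. By \eqref{eq:tilt},
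\[
L(\beta_*+h)-L(\beta_*)=\E\big[\lambda(e^{\dotp hX}-1-\dotp hX)\big]=e^{b^2/2}(e^x-1-m),
\]
while $\norm h_H^2=e^{b^2/2}(m^2+\norm h^2)$. If $\norm h_H\le1$, then $m^2+\norm h^2\le1$, so that $-1\le x\le m+(1-m^2)/2\le1$ and
\[
e^x-1-m\le x^2+\frac{\norm h^2}2\le2m^2+\norm h^2 .
\]
This is the first bound. If $\norm h\le3$, then $e^x-1-m\le e^{3b+9/2}+3b\le2e^{3b+9/2}$, which gives the second.
\end{proof}

\section{Proof of the main results}\label{app:theorems}

\subsection{Existence of the MLE}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
If $n<d$, then $\Ln$ is constant along any direction orthogonal to all the $X_i$, so it has no unique minimizer.

For the second claim we use a classical criterion (see \cite{SST}): the MLE exists if the $X_i$ with $Y_i>0$ span $\R^d$. Indeed, each function $s\mapsto e^s-Y_is$ is strictly convex and bounded below, and it is coercive when $Y_i>0$. Under the criterion, $\Ln$ is thus strictly convex and coercive.

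Almost surely, any $d$ of the $X_i$ are linearly independent, so it suffices that $N=\#\{i:Y_i>0\}$ be at least $d$. Now $N$ is binomial with success probability $\E[1-e^{-\lambda}]\ge(1-e^{-1})/2>0.3$. If $n\ge13(d\vee z)$, Hoeffding's inequality gives
\[
\P(N<d)\le\P(N\le n/10)\le e^{-2(0.2)^2n}\le e^{-z}.\qedhere
\]
\end{proof}

\subsection{Proof of the large sample size risk bound}

\begin{proof}[Proof of Theorem~\ref{th:large}]
Apply Lemma~\ref{lem:loc} with $M=nH$ and $r^2=K(d+z)$, where $K=C_1/9=5\times10^4$. Since $\sqrt{1+y}\le1+y/2$ and $H\succeq I_d$,
\[
\E[\Delta(X)-1]\le\frac1{2n}\E\big[(1+\lambda)X^\top H^{-1}X\big]=\frac{\tr(H^{-1})+d}{2n}\le\frac dn .
\]
By \eqref{eq:cond}, $r^2/n\le e^{-B^2/2}$. For $\norm h_M\ge r$, that is $\norm h_H^2\ge r^2/n$, Lemma~\ref{lem:aff} and $a_h\le1$ then give
\[
\E[\Delta(X)a_h(X)]\le\E[a_h(X)]+\E[\Delta(X)-1]\le1-\frac{r^2}{4000\,n}+\frac dn .
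\]
The exceptional event of Lemma~\ref{lem:loc} therefore has probability at most
\[
(44\sqrt K)^d\Big(1+\frac zd\Big)^{d/2}e^{d-12.5(d+z)}\le e^{10d+z/2}\,e^{d-12.5(d+z)}\le e^{-z}.
\]
Outside this event, the MLE exists and $\norm{\mle-\beta_*}_H^2\le9r^2/n=C_1(d+z)/n\le1$. Lemma~\ref{lem:risk} gives the bound on the excess risk.
\end{proof}

\subsection{Proof of the intermediate sample size risk bound}

\begin{proof}[Proof of Theorem~\ref{th:inter}]
If \eqref{eq:cond} holds, the result follows from Theorem~\ref{th:large} and $H\succeq I_d$. We may therefore assume that
\begin{equation}\label{eq:small}
1\le C_1e^{B^2/2}\,\frac{d+z}n .
\end{equation}
Apply Lemma~\ref{lem:loc} with $r=8\times10^4\sqrt d$ and $M=r^2I_d$. Then $\norm h_M\ge r$ means $\norm h\ge1$, and $\Delta(X)\le1+(1+\sqrt\lambda)\norm X/r$. For such $h$, Lemma~\ref{lem:far} gives
\[
\E[\Delta(X)a_h(X)]\le1-\frac1{800}+\frac{50\sqrt d}r=1-\frac1{1600}.
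\]
As $44\cdot8\times10^4\le e^{16}$ and $n\ge C_2(d+z)$, the exceptional event has probability at most $e^{16d-n/1600}\le e^{-z}$. Outside it, the MLE exists and $\norm{\mle-\beta_*}\le3$. By \eqref{eq:small} and Lemma~\ref{lem:risk},
\[
\norm{\mle-\beta_*}\le3\sqrt{C_1}\,e^{B^2/4}\sqrt{\frac{d+z}n},\qquad
L(\mle)-L(\beta_*)\le2e^{9/2}C_1\,e^{B^2+3B}\,\frac{d+z}n .
\]
Finally, $3\sqrt{C_1}\le2100$ and $2e^{9/2}C_1\le10^8$.
\end{proof}

\end{document}
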